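# Weighted Böhm trees and the completeness of Taylor expansion for algebraic λ-terms, *via* moment problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For pure λ-terms, the normal form of the Taylor expansion and the Böhm tree determine each other. In the algebraic λ-calculus, Vaux showed how to compute the former from Böhm-like approximants when the term is hereditarily determinable, and asked over which semirings Taylor expansion is injective.

We characterize the Taylor normalizable terms operationally, give each of them a weighted Böhm tree, and extend the commutation theorem to this whole class. We then prove that the normal form of the expansion determines the tree if and only if the semiring embeds in a field. The same condition answers Vaux's question.

Finally, we allow coefficients to be absolutely convergent series. Dal Lago and Leventis proved that the normal form determines the tree for probabilistic terms. We extend their theorem to unbounded and signed weights, under growth conditions of Denjoy–Carleman type which we show to be sharp. With complex weights it fails even in the smallest growth class.

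## 1. Introduction

Ehrhard and Regnier's Taylor expansion turns a λ-term $M$ into a power series $\tau(M)$. This is an infinite linear combination of resource terms, in which each argument is supplied in finitely many copies. Resource terms always normalize. When $M$ is a pure λ-term their normal forms can be summed, and the result is the expansion of the Böhm tree of $M$ [ER06, ER08]:
$$\mathrm{NF}(\tau(M))=\tau(\mathrm{BT}(M)).$$
We call this identity *commutation*. As $\tau$ is injective on ordinary Böhm trees, it comes with a converse, which we call *completeness*:
$$\mathrm{NF}(\tau(M))=\mathrm{NF}(\tau(N))\quad\Longrightarrow\quad\mathrm{BT}(M)=\mathrm{BT}(N).$$

Both properties become delicate in the algebraic λ-calculus [Vau09], where terms can be combined linearly over a semiring $\mathbb S$. Infinitely many resource terms may now contribute to a single coefficient of the normal form. Vaux [Vau19] calls $M$ *Taylor normalizable* when this does not happen. He proves commutation, in terms of finite approximants, for the *hereditarily determinable* terms, and shows that these form a proper subclass of the Taylor normalizable ones. He also observes that $\tau$ is not injective over the booleans, and leaves open the problem of finding conditions on $\mathbb S$ that make it injective [Vau19, §1.3 and §4.5].

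Dal Lago and Leventis [DLL19] obtained both commutation and completeness for probabilistic λ-terms, whose coefficients are convergent series of probabilities.

Our starting point is the identity
$$\tau\Big(\sum_k a_k\cdot x\,(b_k\cdot y)\Big)=\sum_{n\ge0}\frac1{n!}\Big(\sum_k a_kb_k^n\Big)\cdot\langle x\rangle y^n .$$
The tree on the left is the measure $\sum_k a_k\delta_{b_k}$, and its expansion lists the moments of that measure. Completeness is therefore a moment problem, posed anew at each node of the tree. Such problems can have several solutions. For example, the two trees
$$\sum_{k\in2\mathbb Z}2^{-k(k-1)/2}\cdot x\,(2^k\cdot y)\qquad\text{and}\qquad\sum_{k\in2\mathbb Z+1}2^{-k(k-1)/2}\cdot x\,(2^k\cdot y)$$
have the same expansion, because $k\mapsto 2n+1-k$ exchanges the summands of their $n$-th moments. This is a discrete form of Stieltjes' classical example, and Lemma 6.1 shows that both trees are Böhm trees of finite terms.

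### 1.1. Main results

Throughout, $\mathbb S$ is a commutative semiring with $0\ne1$. As in [Vau19], we assume that positive integers are invertible in $\mathbb S$, so that $\tau$ is defined.

Say that $M$ is *locally finite* if, for each shape $\lambda x_1\dots\lambda x_n.\,y\,\square\cdots\square$, only finitely many branches of the head reduction of $M$ end in that shape, and the same holds hereditarily of the arguments. Such a term has a weighted Böhm tree $\mathrm{BT}(M)$, which may be infinite in both depth and width.

**Theorem A** (Theorems 3.4 and 3.6). *An algebraic λ-term $M$ is Taylor normalizable iff it is locally finite. In that case $\mathrm{NF}(\tau(M))=\tau(\mathrm{BT}(M))$.*

**Theorem B** (Theorem 4.5). *Completeness holds for the Taylor normalizable terms iff $\mathbb S$ embeds in a field. The same condition is necessary and sufficient for $\tau$ to be injective on terms modulo the semimodule equations.*

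Over $\mathbb C$, finite sums can be replaced with absolutely convergent ones, and commutation persists (Theorem 5.2). Completeness then depends on how fast the moments grow. Let $A=(A_n)$ be a log-convex sequence with $A_0=1$. We define a class $\mathcal C_A$ of terms whose $n$-th moments are bounded by $C^{n+1}A_n$ (Definition 5.3).

**Theorem C** (Theorems 5.7 and 6.3).

1. *Completeness holds for the terms of $\mathcal C_A$ with non-negative scalars if $\sum_n\sqrt{A_{n-1}/A_n}=\infty$.*
2. *It holds for the terms of $\mathcal C_A$ with real scalars if $\sum_nA_{n-1}/A_n=\infty$.*
3. *When $A$ is computable, each of these two conditions is also necessary.*
4. *With complex scalars, completeness fails on $\mathcal C_A$ for every $A$.*

For $A_n=(n!)^\gamma$, the exact range is thus $\gamma\le2$ with non-negative scalars and $\gamma\le1$ with real scalars. Probabilistic terms have $\gamma=0$.

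### 1.2. Structure of the paper

Section 2 fixes notation and states the results of [Vau19] that we use. Section 3 expresses Taylor coefficients as sums over head reduction paths and proves Theorem A. Section 4 proves Theorem B, and deduces that Böhm trees are β-invariant over every semiring. Section 5 treats convergent series and proves the positive half of Theorem C. Section 6 constructs the counterexamples.

### 1.3. Related and future work

The closest works are [Vau19] and [DLL19]. From the first we take the commutation of $\tau$ with left reduction. The definition of trees one depth at a time follows the probabilistic Böhm trees of Leventis [Lev16], also used in [DLL19]. The completeness proof of [DLL19] goes through a probabilistic testing equivalence, which we do not use.

Commutation itself is known in several non-deterministic settings. Tsukada, Asada and Ong [TAO17] prove it with coefficients in $[0,\infty]$. Olimpieri and Vaux Auclair [OV22] prove it for a resource calculus that records choices. They also point out that commutation follows from the left reduction argument of [Vau19] once convergence is assured. What Theorem A adds is the exact description of the terms for which the sums are finite, together with trees for all of them. Earlier finiteness results concern typed terms [Ehr10] and strongly normalizing terms [PTV16]. To our knowledge, that description and Theorems B and C are new.

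The analytic tools are classical:

- the Denjoy–Carleman theorem, and the product of cardinal sines used in its proof [Rud87, Chapter 19];
- the reduction of a multivariate moment problem to its marginals, which goes back to Nussbaum [Nus65];
- Wolff's disc packing [Wol21].

Moment arguments also give uniqueness theorems for graph limits [BCL10], under Carleman conditions in the unbounded case [KK15]. On the semantic side, absolute convergence underlies Köthe spaces [Ehr02] and the models of [TW26].

We do not consider η-expansion. Probabilistic trees modulo η characterize observational equivalence [Lev16], and it would be interesting to know whether the thresholds of Theorem C also govern separation by contexts.

## 2. Technical preliminaries

For a set $X$, we write $\mathbb S[X]$ for the finitely supported functions $X\to\mathbb S$, and $\delta_x$ for the indicator function of $x\in X$. Empty products equal $1$, and $0^0=1$.

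### 2.1. Algebraic λ-terms

Terms are given by the grammar
$$M,N::=x\mid\lambda x.M\mid MN\mid 0\mid a\cdot M\mid M+N\qquad(a\in\mathbb S).$$
*Algebraic λ-terms* are taken modulo the six equations stating that $\lambda x.(-)$ and $(-)N$ commute with $0$, with $a\cdot(-)$ and with $+$. We identify each algebraic λ-term with its unique canonical representative [Vau19, §4.5], generated by
$$S::=x\mid\lambda x.S\mid SM,\qquad M,N::=S\mid0\mid a\cdot M\mid M+N .$$
The terms $S$ are called *simple*. We write $\simeq_\beta$ for β-conversion on algebraic λ-terms.

Neither these equations nor β-reduction computes with scalars. Replacing each scalar $a$ with $f(a)$, for an arbitrary function $f$, therefore commutes with substitution and reduction.

*Vector λ-terms* are obtained by imposing the semimodule equations as well, in every context. They form a free $\mathbb S$-semimodule on the classes of simple terms [Vau09], [Vau19, §4.5].

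Bound variables are formally de Bruijn indices, although we write them with names. A *head* is a triple $h=(n,y,k)$, where $k$ is its *arity*, and we set
$$h(M_1,\dots,M_k)=\lambda x_1\dots\lambda x_n.\,y\,M_1\cdots M_k .$$
A simple term either has this form, in a unique way, or has a head redex.

### 2.2. Resource terms and Taylor expansion

Resource terms are given by $s::=x\mid\lambda x.s\mid\langle s\rangle\bar t$, where $\bar t$ is a finite multiset of resource terms. We write $u^n$ for the multiset of $n$ copies of $u$. A redex $\langle\lambda x.s\rangle\bar t$ reduces to the sum of all ways of distributing the elements of $\bar t$ bijectively to the occurrences of $x$. Each $s$ has a normal form $\mathrm{NF}(s)\in\mathbb N[\mathcal N]$, where $\mathcal N$ is the countable set of normal resource terms.

The constructors extend multilinearly to infinite linear combinations. The promotion $\sigma^!$ of a vector $\sigma$ is defined by $(\sigma^!)_{\bar t}=\prod_u\sigma_u^{n_u}/n_u!$, where $n_u$ is the multiplicity of $u$ in $\bar t$. Taylor expansion commutes with $0$, scalars and sums, and satisfies
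$$\tau(x)=x,\qquad\tau(\lambda x.M)=\lambda x.\tau(M),\qquad\tau(MN)=\langle\tau(M)\rangle\tau(N)^! .$$
It is well defined on vector λ-terms.

The *Taylor support* $\mathcal T(M)$ is the support of the expansion obtained after replacing every scalar of $M$ with $1\in\mathbb Q_{\ge0}$. It contains the support of $\tau(M)$. The term $M$ is *Taylor normalizable* if
$$\mathcal T_t(M)=\{s\in\mathcal T(M)\mid\mathrm{NF}(s)_t\ne0\}$$
is finite for every $t\in\mathcal N$. In that case $\mathrm{NF}(\tau(M))_t=\sum_s\tau(M)_s\mathrm{NF}(s)_t$.

Each $t\in\mathcal N$ has a unique form $h(\bar t_1,\dots,\bar t_k)$. It is determined by $h$ and the multiset of pairs $(j,u)$ with $u$ in $\bar t_j$. We fix an enumeration of this multiset and write
$$t=h\{(j_1,t_1),\dots,(j_l,t_l)\}.$$
Whenever a formula involves $t$, the symbols $h$, $j_i$ and $t_i$ refer to this decomposition.

Let $\mathcal N_0=\emptyset$, and let $\mathcal N_{d+1}$ consist of the $t$ such that all $t_i$ lie in $\mathcal N_d$. The elements of $\mathcal N_{d+1}$ with a given head of arity $k$ correspond bijectively to the *monomials* in indeterminates indexed by $\{1,\dots,k\}\times\mathcal N_d$.

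The multiplicity coefficient of [ER08] is $m(t)=\prod_{j,u}n_{j,u}!\,m(u)^{n_{j,u}}$, where $n_{j,u}$ is the multiplicity of $u$ in $\bar t_j$. We put $w_t(\sigma)=m(t)\sigma_t$, which determines $\sigma_t$. The definition of promotion gives
$$w_t\big(h(\sigma_1^!,\dots,\sigma_k^!)\big)=\prod_iw_{t_i}(\sigma_{j_i}).\tag{1}$$
With any head other than $h$, the left-hand side is $0$.

### 2.3. Left reduction

The operator $\mathrm L$ commutes with $0$, scalars and sums. It fires the head redex of a simple term that has one, and otherwise
$$\mathrm L(h(M_1,\dots,M_k))=h(\mathrm L(M_1),\dots,\mathrm L(M_k)).$$
It is defined in the same way on resource terms, acting on all elements of a multiset.

**Fact 2.1** ([Vau19, §3.4, §8.1, Lemma 8.13 and Theorem 8.10]).

1. For all $t$ and $n$, only finitely many $s$ satisfy $\mathrm L^n(s)_t\ne0$, and $\tau(\mathrm L^n(M))_t=\sum_s\tau(M)_s\,\mathrm L^n(s)_t$.
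2. For each $s$, we have $\mathrm L^n(s)=\mathrm{NF}(s)$ for all large $n$.
3. If $M\simeq_\beta N$ and $M$ is Taylor normalizable, then so is $N$, and $\mathrm{NF}(\tau(M))=\mathrm{NF}(\tau(N))$.

Since $\mathrm L$ fixes normal resource terms, the integer $\mathrm L^n(s)_t$ is non-decreasing in $n$ when $t\in\mathcal N$. Its final value is $\mathrm{NF}(s)_t$.

## 3. Böhm trees of Taylor normalizable terms

We first compute the normal part of $\tau(\mathrm L^n(M))$ for an arbitrary term $M$. This involves finite sums only, so it will serve both here and in Section 5.

### 3.1. Runs and explorations

Consider the following transitions between canonical terms:

- from $a\cdot M$ to $M$, with weight $a$;
- from $M+N$ to $M$ and from $M+N$ to $N$, each with weight $1$, and distinct even if $M=N$;
- from a simple term $S$ with a head redex to $\mathrm L(S)$, with weight $1$. These are the *head steps*.

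**Definition 3.1.** A *run* $\rho$ of $M$ is a finite sequence of transitions from $M$ to a term $h(M_{\rho,1},\dots,M_{\rho,k})$, called its *result*. Its weight $a_\rho$ is the product of the weights of its transitions. Its length $\ell(\rho)$ is its number of head steps. We write $R_h(M)$ for the countable set of runs whose result has head $h$, and call the terms $M_{\rho,j}$ the *children* of $M$.

The set $E(M,t)$ of *explorations* of $M$ along $t\in\mathcal N$ is defined by induction on $t$. It consists of the tuples $e=(\rho,e_1,\dots,e_l)$ with $\rho\in R_h(M)$ and $e_i\in E(M_{\rho,j_i},t_i)$. We set
$$a_e=a_\rho\prod_ia_{e_i},\qquad\ell(e)=\ell(\rho)+\max_i\ell(e_i),$$
where $\max\emptyset=0$. Let $E_n(M,t)=\{e\in E(M,t)\mid\ell(e)\le n\}$.

**Lemma 3.2.** *For all $M$, $n$ and $t\in\mathcal N$, the set $E_n(M,t)$ is finite, and*
$$\sum_{e\in E_n(M,t)}a_e=m(t)\sum_s\tau(M)_s\,\mathrm L^n(s)_t .\tag{2}$$

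*Proof.* By Fact 2.1, the right-hand side is $w_t(\tau(\mathrm L^n(M)))$. We argue by induction on $n$ and then on $M$, for all $t$ at once.

If $M$ is $0$, $a\cdot P$ or $P+Q$, both sides decompose in the same way, and the induction hypothesis applies.

Suppose $M$ is simple with a head redex. If $n=0$, then $E_0(M,t)$ is empty and no term in the support of $\tau(M)$ is normal, so both sides vanish. If $n>0$, deleting the first transition is a weight-preserving bijection from $E_n(M,t)$ to $E_{n-1}(\mathrm L(M),t)$. We conclude by the induction hypothesis for $n-1$.

Suppose $M=h'(M_1,\dots,M_k)$. Its only run is the empty one, and $\mathrm L^n(M)=h'(\mathrm L^n(M_1),\dots,\mathrm L^n(M_k))$. If $h'\ne h$, both sides vanish. Otherwise $E_n(M,t)\cong\prod_iE_n(M_{j_i},t_i)$. The result follows from (1), the induction hypothesis and distributivity. ∎

### 3.2. Locally finite terms

The *descendants* of $M$ are $M$ itself, its children, their children, and so on. We say $M$ is *locally finite* if $R_h(P)$ is finite for every descendant $P$ and every head $h$. Runs of weight zero are counted here.

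**Lemma 3.3.** *$M$ is locally finite iff $E(M,t)$ is finite for all $t\in\mathcal N$.*

*Proof.* The direct implication is an induction on $t$, since the children of a locally finite term are locally finite.

Conversely, suppose all $E(M,t)$ are finite. Then each $R_h(M)\cong E(M,h\{\})$ is finite. For $\rho\in R_h(M)$, the map $e\mapsto(\rho,e)$ injects $E(M_{\rho,j},u)$ into $E(M,h\{(j,u)\})$. So the hypothesis passes to children, and hence to all descendants. ∎

**Theorem 3.4.** *An algebraic λ-term is Taylor normalizable iff it is locally finite.*

*Proof.* Neither property depends on the values of the scalars. We may thus assume that $\mathbb S=\mathbb Q_{\ge0}$ and that all scalars of $M$ are $1$. Then $\tau(M)_s>0$ iff $s\in\mathcal T(M)$, and (2) becomes
$$\#E_n(M,t)=m(t)\sum_{s\in\mathcal T_t(M)}\tau(M)_s\,\mathrm L^n(s)_t .$$

If $\mathcal T_t(M)$ is finite, the right-hand side is bounded independently of $n$, so $E(M,t)$ is finite.

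If $E(M,t)$ is finite, the left-hand side is constant from some $n_0$ on. Every summand on the right is non-decreasing in $n$, so every summand is constant from $n_0$ on. Hence $\mathrm L^{n_0}(s)_t=\mathrm{NF}(s)_t\ne0$ for all $s\in\mathcal T_t(M)$. By Fact 2.1(1), there are finitely many such $s$.

We conclude by Lemma 3.3. ∎

### 3.3. Weighted Böhm trees

A node of a tree carries, for each head, a finite linear combination of tuples of subtrees.

**Definition 3.5.** Let
$$\mathcal B_0=\{\bot\},\qquad\mathcal B_{d+1}=\prod_h\mathbb S\big[\mathcal B_d^{\,\mathrm{arity}(h)}\big].$$
The truncation $\pi_0:\mathcal B_1\to\mathcal B_0$ is the unique map. The truncation $\pi_{d+1}:\mathcal B_{d+2}\to\mathcal B_{d+1}$ is linear on each component, and sends $\delta_{(V_1,\dots,V_k)}$ to $\delta_{(\pi_dV_1,\dots,\pi_dV_k)}$.

A *weighted Böhm tree* is a sequence $T\in\prod_d\mathcal B_d$ such that $\pi_d(T_{d+1})=T_d$ for all $d$. For locally finite $M$, we set $\mathrm{BT}_0(M)=\bot$ and
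$$\mathrm{BT}_{d+1}(M)_h=\sum_{\rho\in R_h(M)}a_\rho\,\delta_{(\mathrm{BT}_d(M_{\rho,1}),\dots,\mathrm{BT}_d(M_{\rho,k}))}.\tag{3}$$

By induction on $d$, the sequence $\mathrm{BT}(M)=(\mathrm{BT}_d(M))_d$ is a weighted Böhm tree.

We expand $U\in\mathcal B_d$ as the linear combination of head normal forms it denotes, keeping the coefficients indexed by $\mathcal N_d$. In view of (1), this means that $\tau(U)\in\mathbb S^{\mathcal N_d}$ is defined inductively by
$$w_t(\tau(U))=\sum_{\vec V}U_h(\vec V)\prod_iw_{t_i}(\tau(V_{j_i})).\tag{4}$$
Another induction shows that $\tau(\pi_dU)$ is the restriction of $\tau(U)$ to $\mathcal N_d$. So every tree $T$ has an expansion $\tau(T)\in\mathbb S^{\mathcal N}$, whose restriction to $\mathcal N_d$ is $\tau(T_d)$.

**Theorem 3.6.** *If $M$ is Taylor normalizable, then $\mathrm{NF}(\tau(M))=\tau(\mathrm{BT}(M))$.*

*Proof.* The sum $w(M,t)=\sum_{e\in E(M,t)}a_e$ is finite, by Theorem 3.4 and Lemma 3.3. Choose $n$ such that $E_n(M,t)=E(M,t)$, and $\mathrm L^n(s)=\mathrm{NF}(s)$ for all $s\in\mathcal T_t(M)$. For the other $s\in\mathcal T(M)$, both $\mathrm L^n(s)_t$ and $\mathrm{NF}(s)_t$ vanish. So (2) gives $w(M,t)=w_t(\mathrm{NF}(\tau(M)))$.

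By the definition of explorations,
$$w(M,t)=\sum_{\rho\in R_h(M)}a_\rho\prod_iw(M_{\rho,j_i},t_i).\tag{5}$$
Substituting (3) into (4) yields the same recursion. By induction on $d$, we obtain $w(M,t)=w_t(\tau(\mathrm{BT}_d(M)))$ for all $t\in\mathcal N_d$. ∎

**Remark 3.7.** This contains [Vau19, Theorem 9.14]. The normal $d$-approximant $M_d$ of a hereditarily determinable term $M$ is obtained by following runs down to depth $d$, and replacing terms without runs by $0$. Hence $\mathrm{BT}_d(M_d)=\mathrm{BT}_d(M)$, so $\tau(M_d)$ agrees with $\mathrm{NF}(\tau(M))$ on $\mathcal N_d$. The extension is strict: the term of [Vau19, Example 9.8] is not hereditarily determinable, and its tree is $\sum_{n\ge1}\lambda x_1\dots\lambda x_n.x_n$.

One cannot weaken the hypothesis to the normalizability of the vector $\tau(M)$. Over a ring, take a term $P$ that reduces to $x+P$. The convertible terms $P+(-1)\cdot P$ and $(x+P)+(-1)\cdot P$ have expansions $0$ and $x$, so no β-invariant notion of tree satisfies commutation for both.

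## 4. On the injectivity of Taylor expansion

Formula (4) presents the coefficients of $\tau(U)$ as the moments of the finitely supported measures $U_h$. Over a field, such measures are recovered by Lagrange interpolation.

**Lemma 4.1.** *Let $K$ be a field, $I$ a set, $F\subseteq K^I$ a finite set and $(c_p)_{p\in F}\in K^F$. If $\sum_{p\in F}c_p\,q(p)=0$ for every monomial $q$ in indeterminates $(X_i)_{i\in I}$, then all $c_p$ vanish.*

*Proof.* The hypothesis extends to polynomials. Fix $p\in F$. For each $p'\in F\setminus\{p\}$, choose a coordinate $i(p')$ at which $p$ and $p'$ differ. The polynomial $\prod_{p'\ne p}(X_{i(p')}-p'_{i(p')})$ vanishes at all points of $F$ except $p$, so $c_p=0$. ∎

**Lemma 4.2.** *If $\mathbb S$ is a subsemiring of a field $K$, then $\tau$ is injective on weighted Böhm trees.*

*Proof.* We show by induction that $\tau:\mathcal B_d\to\mathbb S^{\mathcal N_d}$ is injective. This is trivial for $d=0$.

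Let $U,U'\in\mathcal B_{d+1}$ have the same expansion, and let $h$ be a head of arity $k$. Put $I=\{1,\dots,k\}\times\mathcal N_d$, and define $p:\mathcal B_d^k\to K^I$ by $p(\vec V)_{j,u}=w_u(\tau(V_j))$. By the induction hypothesis, $p$ is injective.

Every monomial $q$ over $I$ corresponds to some $t\in\mathcal N_{d+1}$ with head $h$. So (4) gives
$$\sum_{\vec V}\big(U_h(\vec V)-U'_h(\vec V)\big)\,q(p(\vec V))=0,$$
and Lemma 4.1 yields $U_h=U'_h$. ∎

The same idea applies to terms that contain redexes.

**Lemma 4.3.** *If $\mathbb S$ is a subsemiring of a field $K$, then $\tau$ is injective on vector λ-terms.*

*Proof.* Let $\mathcal G_0=\emptyset$. Let $\mathcal G_{n+1}$ consist of the vector λ-terms $x$, $\lambda x.B$ and $BM$, where $B\in\mathcal G_n$ and $M$ is in the $\mathbb S$-span of $\mathcal G_n$. These sets increase, and every vector λ-term lies in the span of one of them. It is thus enough to prove that each family $(\tau(B))_{B\in\mathcal G_n}$ is linearly independent over $K$.

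Assume this for $n$, so that $\tau$ is injective on the span of $\mathcal G_n$. Consider a linear relation among the expansions of elements of $\mathcal G_{n+1}$. It splits into three relations, according to the outermost constructor of resource terms. The relation on variables is trivial. The one on abstractions is trivial by the induction hypothesis. The third has the form
$$\sum_{B,M}c_{B,M}\,\langle\tau(B)\rangle\tau(M)^!=0 .$$
Take the coefficient of $\langle s\rangle[u_1,\dots,u_l]$ and clear the factorials:
$$\sum_M\Big(\sum_Bc_{B,M}\,\tau(B)_s\Big)\,\tau(M)_{u_1}\cdots\tau(M)_{u_l}=0 .$$
The points $\tau(M)$ are pairwise distinct. By Lemma 4.1, $\sum_Bc_{B,M}\tau(B)_s=0$ for all $M$ and $s$. The induction hypothesis then gives $c_{B,M}=0$. ∎

For the converse, one variable suffices. The *moments* of $\alpha\in\mathbb S[\mathbb S]$ are the scalars $\sum_b\alpha(b)b^n$, for $n\ge0$.

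**Lemma 4.4.** *If every $\alpha\in\mathbb S[\mathbb S]$ is determined by its moments, then $\mathbb S$ embeds in a field.*

*Proof.* Suppose $a+c=b+c$. Then $a\delta_0+c\delta_1$ and $b\delta_0+c\delta_1$ have the same moments, so $a=b$. Hence $\mathbb S$ embeds in its ring of differences $R$, which is nonzero.

Suppose $(a-b)(c-d)=0$ in $R$, with $a,b,c,d\in\mathbb S$ and $c\ne d$. Since $c-d$ divides $c^n-d^n$, we have $ac^n+bd^n=bc^n+ad^n$ for all $n\ge0$. So $a\delta_c+b\delta_d=b\delta_c+a\delta_d$, and $a=b$. Thus $R$ is an integral domain, and embeds in its field of fractions. ∎

**Theorem 4.5.** *The following are equivalent:*

1. *$\mathbb S$ embeds in a field;*
2. *$\tau$ is injective on vector λ-terms;*
3. *$\tau$ is injective on weighted Böhm trees;*
4. *for all Taylor normalizable $M$ and $N$, we have $\mathrm{NF}(\tau(M))=\mathrm{NF}(\tau(N))$ iff $\mathrm{BT}(M)=\mathrm{BT}(N)$.*

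*Proof.* Condition 1 implies conditions 2 and 3 by Lemmas 4.3 and 4.2. Condition 3 implies condition 4 by Theorem 3.6.

For $\alpha\in\mathbb S[\mathbb S]$, let $M_\alpha=\sum_b\alpha(b)\cdot x\,(b\cdot y)$, summing over the support of $\alpha$ in any order. This term is normal, hence Taylor normalizable, and
$$\mathrm{NF}(\tau(M_\alpha))=\tau(M_\alpha)=\sum_n\frac1{n!}\Big(\sum_b\alpha(b)b^n\Big)\langle x\rangle y^n$$
depends only on the moments of $\alpha$.

The elements $\mathrm{BT}_1(b\cdot y)$ are pairwise distinct, so $\mathrm{BT}_2(M_\alpha)$ determines $\alpha$. The simple terms $x\,(b\cdot y)$ have distinct expansions, so they give distinct basis elements of the semimodule of vector λ-terms. Hence the class of $M_\alpha$ also determines $\alpha$.

Under either condition 2 or condition 4, Lemma 4.4 therefore applies and gives condition 1. ∎

As an application, we obtain the β-invariance of Böhm trees over every $\mathbb S$, without a standardization theorem.

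**Corollary 4.6.** *If $M$ is Taylor normalizable and $M\simeq_\beta N$, then $\mathrm{BT}(M)=\mathrm{BT}(N)$.*

*Proof.* The polynomial semiring $\mathbb S'=\mathbb Q_{\ge0}[X_a\mid a\in\mathbb S]$ embeds in a field. Write $P'$ for the term over $\mathbb S'$ obtained from $P$ by replacing each scalar $a$ with $X_a$. Then $M'\simeq_\beta N'$, and $M'$ is Taylor normalizable. By Fact 2.1(3) and Theorem 4.5, $\mathrm{BT}(M')=\mathrm{BT}(N')$.

Let $\varphi:\mathbb S'\to\mathbb S$ be the semiring morphism $X_a\mapsto a$. It induces maps $\varphi_d$ on trees of depth $d$: on each component, $\varphi_{d+1}$ sends $\sum c_{\vec V}\delta_{\vec V}$ to $\sum\varphi(c_{\vec V})\delta_{(\varphi_dV_1,\dots,\varphi_dV_k)}$. By (3) and induction on $d$, we have $\varphi_d(\mathrm{BT}_d(P'))=\mathrm{BT}_d(P)$ for every locally finite $P$. Apply this to $M$ and $N$. ∎

## 5. Normalizing with convergent series

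Many probabilistic terms are not locally finite: an example is a term $P$ that head reduces to $\frac12\cdot x+\frac12\cdot P$. To cover such terms, we take $\mathbb S=\mathbb C$ from now on and allow convergent series. A term is *real*, or *non-negative*, if all its scalars are.

### 5.1. Absolutely normalizable terms

Let $|M|$ be obtained from $M$ by replacing each scalar with its modulus. By induction on $M$, we have $|\tau(M)_s|\le\tau(|M|)_s$. Put
$$W(M,t)=m(t)\sum_s\tau(|M|)_s\,\mathrm{NF}(s)_t\in[0,\infty].$$
We say $M$ is *absolutely normalizable* if $W(M,t)<\infty$ for all $t\in\mathcal N$. Then the series
$$\mathrm{NF}(\tau(M))_t=\sum_s\tau(M)_s\mathrm{NF}(s)_t$$
converges absolutely. We write $w(M,t)=w_t(\mathrm{NF}(\tau(M)))$, so that $|w(M,t)|\le W(M,t)$. For non-negative terms, $w=W$.

**Lemma 5.1.** *For every $M$, we have $W(M,t)=\sum_{e\in E(M,t)}|a_e|$. If $M$ is absolutely normalizable, then $w(M,t)=\sum_{e\in E(M,t)}a_e$.*

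*Proof.* Let $n\to\infty$ in (2). Monotone convergence, applied to $|M|$, gives the first identity. Dominated convergence, applied to $M$, then gives the second. ∎

Runs of weight zero contribute to neither sum. *From now on we discard them*, both from $R_h(M)$ and from the definition of children. Lemma 5.1 gives
$$W(M,t)=\sum_{\rho\in R_h(M)}|a_\rho|\prod_iW(M_{\rho,j_i},t_i),\tag{6}$$
with the convention $0\cdot\infty=0$. In particular, for $\rho\in R_h(M)$,
$$|a_\rho|\,W(M_{\rho,j},u)\le W(M,h\{(j,u)\}).\tag{7}$$

Let $M$ be absolutely normalizable. By (7), so are its children. By Lemma 5.1 and Fubini's theorem, (5) holds, and its series is dominated by (6). Moreover $\sum_{\rho\in R_h(M)}|a_\rho|=W(M,h\{\})$ is finite.

We can therefore replace $\mathbb S[-]$ with $\ell^1(-)$ in Definition 3.5, and define $\mathrm{BT}(M)$ by (3). For Taylor normalizable terms this gives the same tree as before. We define $\tau(U)$ by (4), provided the expansions of the subtrees in the supports of the $U_h$ are defined and the series converge absolutely.

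**Theorem 5.2.** *If $M$ is absolutely normalizable, then $\tau(\mathrm{BT}(M))$ is defined and equals $\mathrm{NF}(\tau(M))$.*

*Proof.* We show by induction on $d$ that $\tau(\mathrm{BT}_d(M))$ is defined, and that $w_t(\tau(\mathrm{BT}_d(M)))=w(M,t)$ for $t\in\mathcal N_d$. There is nothing to prove for $d=0$.

For $t\in\mathcal N_{d+1}$, apply the induction hypothesis to the children in (5). Then group the runs according to the tuple $(\mathrm{BT}_d(M_{\rho,j}))_j$. Grouping preserves absolute convergence and the sum, and it produces (4) for $U=\mathrm{BT}_{d+1}(M)$. ∎

### 5.2. Growth conditions

A *growth sequence* is a sequence $A=(A_n)_{n\ge0}$ of positive reals such that $A_0=1$ and the ratios
$$r_n=A_{n-1}/A_n\qquad(n\ge1)$$
are non-increasing. We only constrain the coefficients obtained by repeating one subterm at one position.

**Definition 5.3.** *Rays* are the sequences of normal resource terms generated by two rules:

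- $(h\{(j,u)^n\})_{n\ge0}$ is a ray, where $(j,u)^n$ stands for $n$ copies of the pair $(j,u)$;
- if $(v_n)_{n\ge0}$ is a ray, then so is $(h\{(j,v_n)\})_{n\ge0}$.

The class $\mathcal C_A$ consists of the absolutely normalizable terms $M$ such that, for every ray $(v_n)$, there is a constant $C$ with $W(M,v_n)\le C^{n+1}A_n$ for all $n$.

By (7), $\mathcal C_A$ is closed under taking children. Write $\mathcal C_1$ for the class given by the constant sequence $1$. Since $A_n\ge A_1^n$, we have $\mathcal C_1\subseteq\mathcal C_A$ for every $A$.

**Example 5.4.** Taylor normalizable terms lie in $\mathcal C_1$. Indeed, by (6) and induction on the ray, $n\mapsto W(M,v_n)$ is a finite sum of geometric sequences.

Probabilistic terms, in which scalars and sums occur only in the form $p\cdot M+(1-p)\cdot N$ with $p\in[0,1]$, also lie in $\mathcal C_1$. This form is preserved by head steps and inherited by children, so the weights of the runs of any descendant sum to at most $1$. By (6) and induction on $t$, we get $W(M,t)\le1$. For these terms, (3) defines the probabilistic Böhm tree of [DLL19].

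### 5.3. Completeness

We use the Denjoy–Carleman theorem in the following form [Rud87, Theorem 19.11]. Let $A$ be a growth sequence with $\sum r_n=\infty$, and let $f:\mathbb R\to\mathbb C$ be smooth. If $\sup|f^{(n)}|\le C^{n+1}A_n$ and $f^{(n)}(0)=0$ for all $n\ge0$, then $f=0$.

The next two lemmas are forms of Carleman's criterion for discrete signed measures. We prove them because we need signs and countably many coordinates.

**Lemma 5.5.** *Let $A$ be a growth sequence with $\sum r_n=\infty$. Let $(c_z)_{z\in Z}$ and $(x_z)_{z\in Z}$ be countable families of reals such that, for some $C$ and all $n\ge0$,*
$$\sum_z|c_z||x_z|^n\le C^{n+1}A_n\qquad\text{and}\qquad\sum_zc_zx_z^n=0 .$$
*Then $\sum_{x_z=v}c_z=0$ for every $v\in\mathbb R$.*

*Proof.* The function $f(\theta)=\sum_zc_ze^{\mathrm ix_z\theta}$ can be differentiated termwise any number of times. It satisfies the hypotheses of the Denjoy–Carleman theorem, so $f=0$. By dominated convergence,
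$$\sum_{x_z=v}c_z=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tf(\theta)e^{-\mathrm iv\theta}\,d\theta=0.\qquad∎$$

**Lemma 5.6.** *Let $A$ be a growth sequence, $Z$ and $I$ countable sets, $(c_z)\in\mathbb R^Z$ and $p:Z\to\mathbb R^I$. Assume that:*

- *(a) for every monomial $q$, the series $\sum_zc_z\,q(p(z))$ converges absolutely, with sum $0$;*
- *(b) for every $i\in I$ there is $C$ such that $\sum_z|c_z||p_i(z)|^n\le C^{n+1}A_n$ for all $n$;*
- *(c) either $\sum r_n=\infty$, or else $\sum\sqrt{r_n}=\infty$ and all $p_i(z)$ are non-negative.*

*Then $\sum_{p(z)=v}c_z=0$ for every $v\in\mathbb R^I$.*

*Proof.* Fix $v$ and $i$. We first show that the hypotheses still hold when $Z$ is replaced with $Z'=\{z\mid p_i(z)=v_i\}$. Only the vanishing in (a) needs proof.

Fix a monomial $q$. Put $c'_z=c_zq(p(z))$ and $D=\sum_z|c_z|q(p(z))^2$, which is finite by (a). Also by (a), $\sum_zc'_zp_i(z)^n=0$ for all $n$. For $\kappa\ge0$, the Cauchy–Schwarz inequality gives
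$$\sum_z|c'_z||p_i(z)|^\kappa\le\Big(D\sum_z|c_z||p_i(z)|^{2\kappa}\Big)^{1/2}.\tag{8}$$

Suppose $\sum r_n=\infty$. For $\kappa=n$, the right-hand side of (8) is at most $(DC^{2n+1}A_{2n})^{1/2}$. The sequence $(A_{2n}^{1/2})_n$ is a growth sequence with ratios $\sqrt{r_{2n-1}r_{2n}}\ge r_{2n}$. As $(r_n)$ is non-increasing, $\sum r_{2n}=\infty$. Lemma 5.5, applied to the weights $c'_z$ and the points $p_i(z)$, gives $\sum_{z\in Z'}c'_z=0$.

Suppose instead that $\sum\sqrt{r_n}=\infty$ and $p_i\ge0$. We may assume $v_i\ge0$, since otherwise $Z'$ is empty. For $\kappa=n/2$, the right-hand side of (8) is at most $(DC^{n+1}A_n)^{1/2}$. Consider the family indexed by $Z\times\{+,-\}$, with weights $c'_z$ and points $\pm\sqrt{p_i(z)}$. Its odd moments vanish by symmetry, and its even moments vanish by (a). Apply Lemma 5.5 with the growth sequence $(A_n^{1/2})_n$, at the point $\sqrt{v_i}$. This again gives $\sum_{z\in Z'}c'_z=0$, the sum being counted twice when $v_i=0$.

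Now enumerate $I$. Let $Z_n$ be the set of $z$ such that $p(z)$ and $v$ agree on the first $n$ coordinates, or on all of them if there are fewer. Iterating the above and taking $q=1$, we get $\sum_{z\in Z_n}c_z=0$. The sets $Z_n$ decrease to $p^{-1}(v)$, and $\sum_z|c_z|<\infty$, so we can pass to the limit. ∎

**Theorem 5.7.** *Let $A$ be a growth sequence and $M,N\in\mathcal C_A$. Assume that either*

- *$M$ and $N$ are real and $\sum r_n=\infty$, or*
- *$M$ and $N$ are non-negative and $\sum\sqrt{r_n}=\infty$.*

*Then $\mathrm{NF}(\tau(M))=\mathrm{NF}(\tau(N))$ iff $\mathrm{BT}(M)=\mathrm{BT}(N)$.*

*Proof.* Equal trees give equal normal forms by Theorem 5.2.

For the converse, note that in each case the class of terms considered is closed under taking children. We prove by induction on $d$, for all $M$ and $N$ in that class, that $w(M,-)=w(N,-)$ implies $\mathrm{BT}_d(M)=\mathrm{BT}_d(N)$. The case $d=0$ is trivial.

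For the step, fix a head $h$ of arity $k$, and let $Z$ be the disjoint union of $R_h(M)$ and $R_h(N)$. Let $c_z$ be the weight of $z$ if it is a run of $M$, and the opposite of that weight otherwise. Write $h(P_{z,1},\dots,P_{z,k})$ for the result of $z$. Put $I=\{1,\dots,k\}\times\mathcal N$ and $p_{j,u}(z)=w(P_{z,j},u)$.

We check the hypotheses of Lemma 5.6. Each monomial $q$ corresponds to some $t\in\mathcal N$ with head $h$. By (5),
$$\sum_zc_zq(p(z))=w(M,t)-w(N,t)=0,$$
with absolute convergence, which is (a). By (6),
$$\sum_z|c_z||p_{j,u}(z)|^n\le W(M,h\{(j,u)^n\})+W(N,h\{(j,u)^n\}),$$
which gives (b). Condition (c) holds by assumption.

So every fibre of $p$ has total weight $0$. By the induction hypothesis, the map $z\mapsto(\mathrm{BT}_d(P_{z,j}))_j$ is constant on each fibre of $p$. Its own fibres are thus countable disjoint unions of fibres of $p$, and also have total weight $0$. By (3), this means $\mathrm{BT}_{d+1}(M)_h=\mathrm{BT}_{d+1}(N)_h$. ∎

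For non-negative terms, membership in $\mathcal C_A$ depends only on the normal form, since $W=w$. In the second case it is therefore enough that one of the two terms be in $\mathcal C_A$. For instance, the normal form of the expansion of a probabilistic term determines its tree among *all* absolutely normalizable non-negative terms.

## 6. Sharpness of the growth conditions

We now show that the hypotheses of Theorem 5.7 cannot be relaxed. Indeterminate moment problems give distinct trees with the same expansion, and we must realize these trees by finite terms. A sequence of real or complex numbers is *computable* if its entries can be approximated to any given precision by an algorithm, uniformly in the index.

### 6.1. Programming discrete measures

**Lemma 6.1.** *Let $(a_k)$ be a computable sequence of non-negative reals and $(b_k)$ a computable sequence of complex numbers, with $\sum_ka_k|b_k|^n<\infty$ for all $n$. There is an absolutely normalizable term $M$ such that:*

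1. *$M$ is real if all $b_k$ are real, and non-negative if all $b_k$ are non-negative;*
2. *$\mathrm{BT}(M)=\sum_ka_k\cdot x\,(b_k\cdot y)$, so $\mathrm{BT}_2(M)$ determines the measure $\sum_ka_k\delta_{b_k}$;*
3. *$w(M,\langle x\rangle y^n)=\sum_ka_kb_k^n$, and $w(M,t)=0$ for all other $t$;*
4. *$M\in\mathcal C_A$ whenever $\sum_ka_k|b_k|^n\le C^{n+1}A_n$ for some $C$ and all $n$.*

*Proof.* We use standard facts about the pure λ-calculus [Bar84]: recursive predicates are representable on Church numerals, and head reduction finds a head normal form when there is one. Let $\mathsf I=\lambda z.z$, and let $\Theta$ be Turing's fixed point combinator. Let $\mathsf n_0$ be the Church numeral for zero and $\mathsf n_{j+1}=\mathsf{succ}\,\mathsf n_j$.

*Infinite sums.* For a term $P$, a variable $k$, a scalar $c$ and a fresh variable $f$, put
$$F=\lambda f.\lambda k.\,\mathsf I\,\big(P+c\cdot f\,(\mathsf{succ}\,k)\big),\qquad\mathsf{Sum}^c_k(P)=\Theta\,F\,\mathsf n_0 .$$
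The occurrence of $\mathsf I$ makes $F$ a simple term. Five head steps lead from $\Theta F\mathsf n_j$ to $P[\mathsf n_j/k]+c\cdot\Theta F\mathsf n_{j+1}$. So the runs of $\mathsf{Sum}^c_k(P)$ correspond bijectively to the pairs of an integer $j$ and a run of $P[\mathsf n_j/k]$. The result is unchanged, and the weight is multiplied by $c^j$.

*Guards.* For a pure term $B$, put $\mathsf{If}(B,P)=B\,(\mathsf IP)\,(\mathsf I0)$. Suppose $B$ is closed and convertible to $\lambda u.\lambda v.u$. Then $Buv$ head reduces to $u$. Substituting the simple terms $\mathsf IP$ and $\mathsf I0$ for $u$ and $v$ preserves these head steps. Hence the runs of $\mathsf{If}(B,P)$ correspond to those of $P$, with the same weights and results. If $B$ is closed and convertible to $\lambda u.\lambda v.v$, the same argument shows that there is no run.

*Computable weights.* Let $\alpha=(\alpha_j)$ be a computable sequence of non-negative reals. Compute integers $p_{j,m}$ with $\alpha_j-2^{1-m}\le2^{-m}p_{j,m}\le\alpha_j$, and put
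$$q_{j,m}=\max\big(0,\ \max_{l\le m}2^{-l}p_{j,l}\big),\qquad q_{j,-1}=0 .$$
Then $g(j,m)=2^m(q_{j,m}-q_{j,m-1})$ is a total recursive function with values in $\mathbb N$, and $\alpha_j=\sum_mg(j,m)2^{-m}$.

Let $G$ be a closed pure term representing the predicate $l<g(j,m)$ of $(j,m,l)$. For fresh variables $m$ and $l$, put
$$\mathsf{Wt}_\alpha(P)=\mathsf{Sum}^{1/2}_m\big(\mathsf{Sum}^1_l(\mathsf{If}(G\,k\,m\,l,\ P))\big).$$
The runs of $\mathsf{Wt}_\alpha(P)[\mathsf n_j/k]$ consist of copies of the runs of $P[\mathsf n_j/k]$. The copies of a given run carry additional positive factors whose sum is $\alpha_j$.

*The term.* Taking positive and negative parts of real and imaginary parts, write $b_j=\sum_\varepsilon\varepsilon\,b_j^\varepsilon$, with $\varepsilon\in\{1,-1,\mathrm i,-\mathrm i\}$. Each sequence $b^\varepsilon$ is computable and non-negative, and $\sum_\varepsilon b_j^\varepsilon\le2|b_j|$. Put
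$$Q=\sum_\varepsilon\varepsilon\cdot\mathsf{Wt}_{b^\varepsilon}(y),\qquad M=\mathsf{Sum}_k^1\big(\mathsf{Wt}_a(x\,Q)\big),$$
omitting from $Q$ those $\varepsilon$ for which $b^\varepsilon$ is identically zero. This gives item 1.

The runs of $M$ with index $j$ have result $x\,Q[\mathsf n_j/k]$, and positive weights with sum $a_j$. All runs of $Q[\mathsf n_j/k]$ have result $y$. Their weights sum to $b_j$, and the moduli of their weights sum to at most $2|b_j|$. By (6),
$$W(M,\langle x\rangle y^n)\le2^n\sum_ja_j|b_j|^n,$$
and $W(M,t)=0$ for all other $t$. So $M$ is absolutely normalizable, and items 2 and 3 follow from (3) and (5). Finally, every ray other than $(\langle x\rangle y^n)_n$ contains at most one term of the form $\langle x\rangle y^n$, which gives item 4. ∎

### 6.2. Distinct trees with the same expansion

The next lemma is an effective, periodic version of a classical construction of non-quasi-analytic functions; compare the proof of [Rud87, Theorem 19.11].

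**Lemma 6.2.** *Let $A$ be a computable growth sequence with $\sum r_n<\infty$. There are a computable family of reals $(c_k)_{k\in\mathbb Z}$ and a constant $C$ such that $c_0=1$ and, for all $n\ge0$,*
$$\sum_k|c_k||k|^n\le C^{n+1}A_n\qquad\text{and}\qquad\sum_kc_kk^n=0 .$$

*Proof.* Choose rationals $B\ge\sum_jr_j$ and $\eta>0$ with $\eta(2+B)<\pi$. Write $\operatorname{sinc}\xi=\sin\xi/\xi$, with $\operatorname{sinc}0=1$. Put
$$\varphi_k=\operatorname{sinc}(\eta k)^2\prod_{j\ge1}\operatorname{sinc}(\eta r_jk),\qquad c_k=(-1)^k\varphi_k .$$
Clearly $c_0=1$.

As $(r_j)$ is non-increasing, $r_j\le B/j$. Moreover $|\operatorname{sinc}\xi|\le1$ and $|1-\operatorname{sinc}\xi|\le\xi^2/6$. Truncating the product after $J$ factors thus causes an error of at most $(\eta kB)^2/(6J)$, so $(c_k)$ is computable.

Let $k\ne0$. Apply $|\operatorname{sinc}\xi|\le1/|\xi|$ to the squared factor and to the first $n$ factors of the product. This gives $|c_k||k|^n\le\eta^{-n-2}k^{-2}A_n$, and the required bound follows by summation.

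Let $U,U',U_1,U_2,\dots$ be independent random variables, uniform on $[-1,1]$, and let $X=\eta(U+U'+\sum_jr_jU_j)$. Then $\varphi_k=\mathbb E[e^{\mathrm ikX}]$ and $|X|\le\eta(2+B)<\pi$. By the bound just proved, the function
$$f(\theta)=\frac1{2\pi}\sum_k\varphi_ke^{-\mathrm ik\theta}$$
is smooth. On $\mathbb R/2\pi\mathbb Z$, the measure $f(\theta)\,d\theta$ and the law of $X$ have the same Fourier coefficients, so they are equal. Hence $f$ vanishes near $\pi$, and
$$0=2\pi f^{(n)}(\pi)=(-\mathrm i)^n\sum_kc_kk^n.\qquad∎$$

**Theorem 6.3.** *Let $A$ be a growth sequence. There are terms $M,N\in\mathcal C_A$ such that*
$$\mathrm{NF}(\tau(M))=\mathrm{NF}(\tau(N))\qquad\text{and}\qquad\mathrm{BT}_2(M)\ne\mathrm{BT}_2(N).$$
*If $A$ is computable, they can be chosen real when $\sum r_n<\infty$, and non-negative when $\sum\sqrt{r_n}<\infty$.*

*Proof. Real terms.* Take $(c_k)$ from Lemma 6.2, and put $c_k^\pm=\max(\pm c_k,0)$. Enumerate $\mathbb Z$ recursively, and apply Lemma 6.1 to $\sum_kc_k^+\delta_k$ and to $\sum_kc_k^-\delta_k$. These two measures have the same moments and satisfy the required bound. They differ, since their masses at $0$ are $1$ and $0$.

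*Non-negative terms.* Let $A'$ be the growth sequence with ratios $r'_{2n-1}=r'_{2n}=\sqrt{r_n}$. It is computable, $\sum r'_n<\infty$, and $A'_{2n}=A_n$. Take $(c_k)$ from Lemma 6.2 applied to $A'$. Then
$$\sum_k|c_k|k^{2n}\le C^{2n+1}A_n\qquad\text{and}\qquad\sum_kc_kk^{2n}=0 .$$
Apply Lemma 6.1 to $\sum_kc_k^+\delta_{k^2}$ and to $\sum_kc_k^-\delta_{k^2}$, which again differ at $0$.

*Complex terms.* We use Wolff's construction [Wol21]. Call a closed disc *rational* if its radius is a positive rational and its centre lies in $\mathbb Q[\mathrm i]$. Consider a finite family of disjoint rational discs inside the open unit disc. By Vitali's covering theorem, it extends to another such family that leaves uncovered a proportion of the area smaller than $2^{-m}$. These conditions are decidable, so an extension can be found by search.

Doing this for $m=1,2,\dots$ gives a computable sequence of disjoint discs, with centres $b_k$ and radii $\varrho_k$, that covers the unit disc up to a null set. Integrate $z^n$ over the unit disc and use the mean value property on each disc:
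$$\sum_k\varrho_k^2\,b_k^n=0^n\qquad(n\ge0).$$
Thus $\sum_k\varrho_k^2\delta_{b_k}$ and $\delta_0$ are distinct measures with the same moments, and their absolute moments are at most $1$. Lemma 6.1 gives two terms of $\mathcal C_1\subseteq\mathcal C_A$ with the required properties. ∎
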